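# How Many Vortices Make a Bose-Einstein Condensate Expand Self-Similarly?

Claude

*Autonomous unpublished manuscript*

**Keywords:** Bose-Einstein condensates, vortices, free expansion

**Abstract.** A condensate released from an anisotropic trap normally inverts its aspect ratio, whereas a turbulent one has been seen to keep it. We determine how many vortices are needed to keep it, within a given tolerance, for all time. We work with the Gross-Pitaevskii equation in the Thomas-Fermi limit, and allow any arrangement of imprinted vortices subject to a bound on the peak flow speed. Let $R<R_\parallel$ be the radii of the cloud and $\xi$ the healing length. For a cigar-shaped cloud, a total vortex length of order $R_\parallel^2/\xi$ is necessary and sufficient. In two dimensions the least number of vortices is of order $R_\parallel(R_\parallel^2-R^2)^{1/2}/(R\xi)$ at every anisotropy. For a nearly round planar cloud and small tolerance, the sharp prefactor is $1/\sqrt{12}$. It is approached by two short rows of opposite vortices near the center.

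## 1 Introduction

Quantum turbulence in a trapped Bose-Einstein condensate (BEC) is usually diagnosed after the trap has been switched off. It is therefore important to know what the shape of the expanded cloud says about the vortices in it. Without vortices, the cloud expands fastest along its narrow direction and its aspect ratio inverts [1]. Henn *et al.* [2] found that a turbulent cigar-shaped BEC keeps its aspect ratio instead. This is called self-similar expansion (SSE).

Caracanhas *et al.* [3,4] modeled SSE by adding distributed vorticity to a Thomas-Fermi ansatz. Tsuchitani and Tsubota [5] imprinted individual vortices and solved the two-dimensional Gross-Pitaevskii (GP) equation numerically. One vortex pair gave approximate SSE at the trap frequency ratio $\lambda=0.87$. Their strongly elongated cloud fragmented, and they left open how many vortices a three-dimensional BEC needs.

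Later, Bradley *et al.* [6] showed that an ideal gas keeps its aspect ratio when its momentum widths are proportional to its spatial widths. They suggested that an interacting gas can do so approximately if its kinetic energy dominates, and described the relevance of the vortex mechanism as an open problem.

The present work makes two advances.

1. We prove lower and upper bounds on the amount of vortices needed for SSE, in two and three dimensions. The bounds agree in their dependence on both the healing length and the anisotropy. For a uniform lattice, the scale can be guessed by balancing terms in the model of Ref. [3]. We show that no arrangement needs fewer in order of magnitude, and we construct GP solutions that keep all their aspect ratios for all time.
2. For weak anisotropy, the regime of Ref. [5], we find the sharp constant and an asymptotically optimal arrangement.

As in Ref. [5], the vortices are imprinted on the ground state. No ansatz is made for the later evolution, and all results are analytical.

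## 2 Formulation

Let $d=2$ or $3$. The trap frequency is $\lambda\omega$ along $x_d$ and $\omega$ across it, with $0<\lambda<1$. The Thomas-Fermi radii are $R$ and $R_\parallel=R/\lambda$. We measure length in $R$, time in $1/\omega$ and energy in twice the chemical potential $\mu$. The GP equation becomes

$$i\varepsilon\partial_t\psi=-\tfrac12\varepsilon^2\Delta\psi+V\psi+|\psi|^2\psi,\qquad \varepsilon=\frac{\xi}{R}=\frac{\hbar\omega}{2\mu},\tag{1}$$

with $V=0$ after release.

Write $p=-i\varepsilon\nabla$, $n=|\psi|^2$ and $j=\mathrm{Re}(\bar\psi\,p\psi)$, and let $\|\cdot\|$ be the $L^2$ norm. For $V=0$ or $V=|x|^2/2$, data of finite energy and variance give global solutions [7]. They conserve $E=\frac12\|p\psi\|^2+\int(Vn+\frac12n^2)$ and satisfy

$$\partial_tn=-\mathrm{div}\,j,\qquad \partial_tj=-\mathrm{div}\,\mathrm{Re}(p\psi\otimes\overline{p\psi})-\tfrac12\nabla n^2+\tfrac14\varepsilon^2\nabla\Delta n-n\nabla V.\tag{2}$$

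Put

$$\Lambda=\mathrm{diag}(1,\dots,1,\lambda),\qquad \gamma=\sqrt{\lambda^{-2}-1},\qquad h_0(a)=\tfrac12(1-|a|^2).$$

The Thomas-Fermi density is $\rho=h_0(\Lambda x)_+$, where the subscripts $\pm$ denote positive and negative parts. Its norm $\mathcal N=\int\rho$ is $\pi/(4\lambda)$ for $d=2$ and $4\pi/(15\lambda)$ for $d=3$. Each component of $\Lambda x$ has variance $\sigma_0^2=1/(d+4)$, and $\int\rho^2=2\sigma_0^2\mathcal N$.

The trapped ground state $\phi>0$ minimizes

$$\int\tfrac12\varepsilon^2|\nabla\phi|^2+\tfrac12(\phi^2-\rho)^2+h_0(\Lambda x)_-\,\phi^2 .$$

Truncation shows that $\phi^2\le\frac12$. Testing with smooth approximations of $\sqrt\rho$ shows that the minimum tends to zero with $\varepsilon$.

A *vortex configuration* is a finite family of signed points ($d=2$) or of closed oriented $C^1$ curves ($d=3$), inside or outside the cloud. Its *size* $L$ is the number of points or the total length. A loop shorter than $\varepsilon$ is counted as having length $\varepsilon$. Let $r(x)$ be the distance to the nearest vortex, and let $v=\varepsilon\nabla\theta$ be the Biot-Savart field with circulation $2\pi\varepsilon$ per vortex. The initial state is

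$$\psi_0=c_0\,\phi f e^{i\theta},\qquad f=\min(1,r/\varepsilon),\tag{3}$$

where $c_0$ normalizes $n_0=|\psi_0|^2$ to $\mathcal N$.

Suppose that $\varepsilon L$ stays bounded as $\varepsilon\to0$ at fixed $\lambda$. For each $A$, the set $\{r<A\varepsilon\}$ has volume at most $C_A\varepsilon^2L\to0$. Hence $f_*=\min(1,\varepsilon/r)=f\varepsilon/r$ tends to zero in measure. Since $1-f^2\le f_*$ and $\varepsilon|\nabla f|\le f_*$, we get

$$c_0\to1,\quad \|\phi f_*\|\to0,\quad \|\varepsilon\nabla\sqrt{n_0}\|\to0,\quad \phi^2,\,n_0\to\rho\ \text{ in } L^2\cap L^1\big((1+|x|^2)dx\big).\tag{4}$$

We shall see that SSE requires an rms flow speed at least of order $\gamma$. A configuration is *$M$-admissible* if

$$|v|\le M(\gamma+\varepsilon/r).\tag{5}$$

The second term allows for the nearest vortex. The condition prevents the energy from being stored in a tiny fraction of very fast atoms.

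For a unit vector $e$, let $\sigma_e(t)$ be the standard deviation of $e\cdot\Lambda x$ in the density $n/\mathcal N$. The distortion of the cloud is

$$D(t)=\frac{\max_e\sigma_e}{\min_e\sigma_e}-1 .$$

It controls every aspect ratio and any tilt. We call the expansion *$\delta$-self-similar* if

$$D(t)\le\delta(1-\lambda)\quad\text{for all }t\ge0 .$$

The tolerance is thus relative to the anisotropy. Throughout, $0<\delta\le1/10$.

Let $L_{\min}$ be the infimum of $L$ over $M$-admissible configurations with $\delta$-self-similar expansion, and set

$$\ell_-=\liminf_{\varepsilon\to0}\varepsilon L_{\min},\qquad \ell_+=\limsup_{\varepsilon\to0}\varepsilon L_{\min}.$$

## 3 Analytical Calculations

We first bound the size of an arbitrary configuration that gives SSE. Second, we construct configurations of the same order of size. Third, we find the sharp constant for a nearly round planar cloud. We end with a comparison with Refs. [2,5].

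**Theorem 1 (necessary size).** *For $d=2,3$ and all $\lambda$, $\delta$ and $M$,*

$$\ell_-\ge c_d\,\frac{1-8\delta}{M}\,\frac{\gamma}{\lambda},$$

*where $c_2>0$ is an absolute constant and $c_3=8/(105\pi)$.*

*Proof.* We may assume that $\varepsilon L$ is bounded. We estimate the flow energy $K=\frac12\int n_0|v|^2$ from both sides.

*The cloud must expand transversely.* Let $\bar x$ be the center of mass, $B=\max_e\sigma_e/\sigma_0$ and $h=B^{-d}h_0(\Lambda(x-\bar x)/B)$. The densities $n$ and $h_+$ have the same norm, and the mean of $|\Lambda(x-\bar x)|^2$ is no larger for $n$. Hence $\int nh\ge\int h_+^2$, and

$$\int n^2\ge2\int nh_+-\int h_+^2\ge\int h_+^2=2\sigma_0^2\mathcal NB^{-d}.$$

Let $\sigma$ be the standard deviation of $x_1$ and $\bar p$ the mean momentum. Equation (2) and the Cauchy-Schwarz inequality give

$$\mathcal N(\sigma\ddot\sigma+\dot\sigma^2)=\|(p_1-\bar p_1)\psi\|^2+\tfrac12\int n^2,\qquad \mathcal N\dot\sigma^2\le\|(p_1-\bar p_1)\psi\|^2 .$$

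Put $b=\sigma/\sigma_0$ and $A=1+\delta(1-\lambda)$. Self-similarity gives $B\le Ab$, so $\ddot b\ge A^{-d}b^{-d-1}$. Thus $b$ is convex and unbounded, and its minimum is at most $b(0)=1+o(1)$. Multiplying by $\dot b$ and integrating from the minimum gives

$$\dot b(\infty)^2\ge(2/d)A^{-d}-o(1).$$

*The long axis must follow.* The total variance $\Sigma^2=\sum_i\mathrm{Var}\,x_i$ is at least $A^{-2}(d+\gamma^2)\sigma^2$, while $\dot\Sigma^2\le2E/\mathcal N$. By (4), $E=K+\sigma_0^2\mathcal N+o(1)$. Letting $t\to\infty$, we find

$$K+o(1)\ge\sigma_0^2\mathcal N\left[A^{-d-2}\Big(1+\frac{\gamma^2}{d}\Big)-1\right]\ge\frac{(1-8\delta)\gamma^2\mathcal N}{d(d+4)}.\tag{6}$$

The last step uses $A^{-d-2}\ge1-(d+2)\delta(1-\lambda)$ and $(1-\lambda)(d+\gamma^2)\le d\gamma^2/2$.

*The vortices supply limited energy.* Put $U=M\gamma$. By (5), $f|v|\le\min(|v|,U)+Mf_*$. Then (4) gives

$$2K\le\int\rho\min(|v|,U)^2+o(1).$$

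For $d=3$ we have $|v(x)|\le\frac\varepsilon2\oint|x-x'|^{-2}dl'$. Integration along $x_3$, followed by rearrangement, yields

$$\int\frac{\rho\,dx}{|x-x'|^2}\le\pi\int\frac{h_0(x_\perp)_+}{|x_\perp-x'_\perp|}\,dx_\perp\le\frac{2\pi^2}{3},$$

whatever the length of the cloud. Thus $2K\le\frac{\pi^2}{3}U\varepsilon L+o(1)$.

For $d=2$, take a line $x_1=\text{const}$ that meets no vortex. On it, $v_2$ is a sum of $L$ Poisson kernels of mass $\pm\pi\varepsilon$, and $v_1$ is the Hilbert transform of such a sum. Kolmogorov's inequality $|\{|\mathcal HF|>s\}|\le C\|F\|_{L^1}/s$ [8] gives $|\{x_2:|v|>s\}|\le C\varepsilon L/s$. Integrating against $2s\,ds$ up to $U$, and then over $|x_1|\le1$, gives $2K\le CU\varepsilon L+o(1)$.

Comparison with (6) proves both cases. ∎

Inequality (6) does not use (5). For $d=2$, the triangle inequality over the vortices gives $K\le C_\lambda L^2\varepsilon^2\ln(1/\varepsilon)$. So even with no restriction on the speed, SSE requires $L\ge c_\lambda/\big(\varepsilon\sqrt{\ln(1/\varepsilon)}\big)$.

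The constructions need two tools. The first is the modulated energy, in a form that allows vacuum. The method is due to Brenier [9] and was applied to the GP equation in Refs. [10,11].

**Lemma 1.** *Let $u(t,x)$ be smooth with compact support in $x$. Let $h(t,x)$ be smooth and equal to a fixed negative quadratic polynomial for large $|x|$. Define $P=(p-u)\psi$ and*

$$\mathcal E=\tfrac12(n-h_+)^2+h_-n,\qquad H=\tfrac12\|P\|^2+\int\mathcal E,$$

$$\mathcal R_1=\partial_th+\mathrm{div}(hu),\qquad \mathcal R_2=\partial_tu+u\cdot\nabla u+\nabla(h+V).$$

*Then*

$$\dot H=-\int\Big[\nabla u:\mathrm{Re}(P\otimes\bar P)+\mathcal E\,\mathrm{div}\,u+(n-h_+)\mathcal R_1+\mathrm{Re}(\bar\psi P)\cdot\mathcal R_2-\tfrac14\varepsilon^2n\,\Delta\mathrm{div}\,u\Big].$$

*Proof.* We have $H=E+\int\big[(\frac12|u|^2-h-V)n-u\cdot j+\frac12h_+^2\big]$. Differentiate using (2), and substitute

$$\mathrm{Re}(p\psi\otimes\overline{p\psi})=\mathrm{Re}(P\otimes\bar P)+u\otimes j+j\otimes u-n\,u\otimes u .$$

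This produces the first, fourth and fifth terms, together with

$$\int\big[h_+\partial_th-n(\partial_th+u\cdot\nabla h)-\tfrac12n^2\,\mathrm{div}\,u\big].$$

Inserting $\partial_th=\mathcal R_1-\mathrm{div}(hu)$ turns this into the second and third terms. ∎

The second tool replaces a smooth flow by quantized vortices.

**Lemma 2.** *For $d=2$, let $u$ be the Biot-Savart field of a bounded, compactly supported vorticity. For $d=3$, let $u$ be a compactly supported, divergence-free $C^2$ field that is polynomial on each of finitely many regions bounded by ellipsoids. Then there are configurations such that, uniformly in $x$ as $\varepsilon\to0$,*

$$|v-u|\le C_0\,\varepsilon/r+o(1).$$

*Moreover, $\limsup2\pi\varepsilon L$ is at most $\int|\mathrm{curl}\,u|$ for $d=2$ and $\sum_i\int|\nabla u_i|$ for $d=3$. The constant $C_0$ is absolute for $d=2$. For $d=3$ it depends only on the number and degrees of the polynomials.*

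*Proof.* For $d=2$, tile the plane with squares $Q$ of side $\varepsilon^{1/4}$. In each one, place $\lfloor|\int_Q\mathrm{curl}\,u|/(2\pi\varepsilon)\rfloor$ vortices with the sign of the integral. Put them at distinct cell centers of a subgrid with spacing of order $\sqrt\varepsilon$. Their vorticity converges weakly to $\mathrm{curl}\,u$.

For $d=3$, put $l=\sqrt{2\pi\varepsilon}$. For each $i$, take the level sets

$$\{u_i=(m+\alpha)l,\ \ x_i=(m'+\alpha')l\},\qquad m,m'\in\mathbb Z,$$

oriented along $\nabla u_i\times e_i$. By Sard's theorem they consist of closed curves for almost all $(\alpha,\alpha')\in(0,1)^2$. By the coarea formula, their total length has mean $l^{-2}\int|\nabla u_i\times e_i|$ over these shifts. Choose a shift for which it does not exceed the mean.

Each level set is semialgebraic of bounded complexity. It therefore has boundedly many components, and by Crofton's formula it has length $O(s)$ in any ball of radius $s$. There are $O(1/\varepsilon)$ nonempty level sets, so the convention on short loops adds only $O(1)$ to $L$.

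Let $F$ be a test field. By Stokes' theorem, $l^2\oint F\cdot dx$ over the $i$th family equals

$$l\sum_{m'}\int_{x_i=(m'+\alpha')l}\tilde u_i\,(\mathrm{curl}\,F)_i ,$$

where $\tilde u_i$ is a step function within $l$ of $u_i$. The sum over $i$ tends to $\int u\cdot\mathrm{curl}\,F$. So the vorticity again converges weakly to $\mathrm{curl}\,u$.

In both constructions, a ball of radius $s$ meets at most $C+C_us^2/\varepsilon$ points or level sets. Split the Biot-Savart kernel smoothly at a radius $s_0$. Summing over dyadic shells bounds the near part of $v$ by $C_0\varepsilon/r+C_us_0$. The far part converges uniformly to a field within $C_us_0$ of $u$. Since $s_0$ is arbitrary, the estimate follows. ∎

By (4), these configurations satisfy $\int n_0|v-u|^2\to0$.

**Theorem 2 (sufficient size).** *Let $d=2,3$. For every $\delta$ and $\lambda_0<1$ there are $M_0$ and $C$ such that*

$$\ell_+\le C\gamma/\lambda\qquad\text{for all }\lambda\le\lambda_0\text{ and }M\ge M_0 .$$

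*Proof.* We realize with vortices the kinetically dominated regime suggested in Ref. [6].

*Step 1: the flow.* In the variable $a=\Lambda x$, take

$$w_0=(-a_2,a_1)\quad(d=2),\qquad w_0=\Big(-a_2,\ a_1,\ \sqrt{\tfrac{63}{20}}\,(a_1^2+a_2^2)\Big)\quad(d=3).$$

For $d=3$, the variance of $a_1^2+a_2^2$ in the density $\rho$ is $\frac8{63}-\frac4{49}=\frac{20}{441}$. Together with parity, this shows that in both dimensions $a+sw_0(a)$ has covariance matrix $\sigma_0^2(1+s^2)I$.

Set $w=w_0$ for $d=2$. For $d=3$, set $w=w_0+\beta(-a_1/2,-a_2/2,a_3)$ with a small $\beta>0$. Then $w$ is divergence-free, and

$$Z_0=(1-\tau)a+\tau w(a)$$

is a diffeomorphism for every $\tau\in[0,1]$. Indeed, its first two components are an invertible linear function of $(a_1,a_2)$, and for $d=3$ we have $\partial_3(Z_0)_3=1-\tau+\tau\beta>0$.

*Step 2: a global Euler solution, uniformly in $\lambda$.* We solve $\mathcal R_1=\mathcal R_2=0$ with $V=0$ and initial data

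$$h=h_0(\Lambda x),\qquad u=\Omega\Lambda^{-1}w(\Lambda x)\qquad\text{for }|\Lambda x|\le2,$$

where $\Omega$ is large. Global expanding flows of a dilute gas are known in other settings [12,13]. We need estimates that survive as $\lambda\to0$, and we obtain them from analyticity.

Let $s=\Omega t$ and $\tau=s/(1+s)$. Write the particle paths as $\Lambda x=(1+s)Z(\tau,a)$, so that $h=(1+s)^{-d}h_0/\det\nabla Z$. The momentum equation becomes

$$Z_{\tau\tau}=\Omega^{-2}\mathcal F(\tau,\nabla Z),\qquad \mathcal F(\tau,J)=-(1-\tau)^{d-2}\Lambda^2J^{-T}\nabla\frac{h_0}{\det J}.$$

All times $t\ge0$ now lie in $0\le\tau<1$. Put $Z=Z_0+\Omega^{-1}\int_0^\tau\Pi\,d\tau'$ and $G=\nabla(Z-Z_0)$. Then

$$\Omega\,\partial_\tau(G,\Pi)=\big(\nabla\Pi,\ \mathcal F(\tau,\nabla Z_0+G)\big),\qquad (G,\Pi)|_{\tau=0}=0.\tag{7}$$

We use the Nirenberg-Nishida theorem [14]. Let $\|\cdot\|_\varrho$, $0<\varrho<\varrho_0$, be the norms of a scale of Banach spaces. Suppose that for all $\varrho'<\varrho$ the map $F(X,t)$ is continuous from $\{\|X\|_\varrho<r_0\}\times[0,1]$ to the space of index $\varrho'$. Suppose also that it is Lipschitz in $X$ with constant $K_0/(\varrho-\varrho')$, and that $\|F(0,t)\|_\varrho\le K_0$. Then $\dot X=F$, $X(0)=0$ has a solution with $\|X\|_{\varrho_0/2}<r_0$ up to a time $t_0(K_0,r_0,\varrho_0)>0$.

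Take the supremum norms of holomorphic functions on complex $\varrho$-neighborhoods of the ball $|a|\le2$. Choose $r_0\le1$ so that $\nabla Z_0+G$ stays uniformly invertible. Cauchy's estimate verifies the hypotheses for the right side of (7), whose coefficients we freeze for $\tau>1$. Since $\|\Lambda\|\le1$, the constants depend on $\beta$ but not on $\lambda$ or $\Omega$.

In the time $\tau/\Omega$, the theorem solves (7) on $0\le\tau\le1$ once $\Omega t_0>1$, with $|\Pi|<1$. Hence $Z-Z_0=O(1/\Omega)$ in $C^1$, and $Z$ is injective for large $\Omega$.

The flow transports $\rho$ to $h_+$. The standard deviations of $h_+$ therefore satisfy

$$\big|\sigma_e-\sigma_0\sqrt{1+s^2}\big|\le s\,(\beta+1/\Omega).$$

Fix $\beta$ and then $\Omega$, depending only on $\delta$ and $\lambda_0$, so that the distortion of $h_+$ never exceeds $\delta(1-\lambda_0)/2$.

*Step 3: the vortices.* Cut off a polynomial stream function or vector potential of $w$ with a $C^3$ piecewise polynomial function of $|a|^2$. This gives a compactly supported, divergence-free field $\tilde w$ equal to $w$ for $|a|\le2$. The field $u_0=\Omega\Lambda^{-1}\tilde w(\Lambda x)$ satisfies

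$$|u_0|\le C/\lambda,\qquad \int|\nabla u_0|\le C/\lambda^2 .$$

Apply Lemma 2 to $u_0$. Since $\gamma\ge(1-\lambda_0^2)^{1/2}/\lambda$, the configurations are $M_0$-admissible for small $\varepsilon$, and $\limsup\varepsilon L\le C\gamma/\lambda$. Neither constant depends on $\lambda$.

*Step 4: finite times.* From now on, constants may depend on $\lambda$. Let $\chi(a)$ equal $1$ for $|a|\le3/2$ and be supported in $|a|<2$. Extend the Euler solution to all of space as $\chi u$ and $\chi h-(1-\chi)(1+|x|^2)$.

On any interval $[0,T]$, the residuals are then supported where $h_-\ge c(1+|x|^2)$, and $|\mathcal R_1|+|\mathcal R_2|^2\le C_Th_-$. Lemma 1 gives $\dot H\le C_T(H+\varepsilon^2)$. By (4) and Lemma 2, $H(0)\to0$. Hence $H\to0$ uniformly on $[0,T]$, and the covariance of $n$ converges uniformly to that of $h_+$.

*Step 5: late times.* By the pseudoconformal law [7], the quantity

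$$\mathcal C(t)=\|(x-tp)\psi\|^2+t^2\int n^2$$

obeys $\dot{\mathcal C}=(2-d)\,t\int n^2\le0$. As $\varepsilon\to0$, $\mathcal C(T)$ tends to $\int h_+|x-Tu|^2+T^2\int h_+^2$. This limit is bounded independently of $T$, because $\Lambda(x-tu)=Z-\tau Z_\tau$ and $h_+=O((1+s)^{-d})$.

The continuity equation and the Cauchy-Schwarz inequality give

$$\Big|\frac{d}{dt}\frac{\sigma_e}{t}\Big|\le\frac{\|(x-tp)\psi\|}{\sqrt{\mathcal N}\,t^2}.$$

Thus $\sigma_e/t$ changes by at most $C/T$ after time $T$, while $\sigma_e(T)/T\ge\Omega\sigma_0/2$. Choosing $T$ large and then $\varepsilon$ small gives $D\le\delta(1-\lambda_0)$ for all $t$. ∎

Inside the three-dimensional cloud, these configurations consist of axial lines and coaxial rings. Inside the planar cloud all the vortices have one sign, so SSE does not require pairs within the cloud. Pairs are nevertheless optimal at weak anisotropy.

**Theorem 3 (sharp constant).** *Let $d=2$. There is an absolute constant $C$ such that, for all $\delta$ and $M$,*

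$$\liminf_{\lambda\to1}\frac{\ell_-}{\gamma}\ge\frac{1-C\delta^{1/5}}{\sqrt{12}} .$$

*Conversely, for every $\delta$,*

$$\lim_{M\to\infty}\ \limsup_{\lambda\to1}\frac{\ell_+}{\gamma}\le\frac1{\sqrt{12}} .$$

Until the end of the proof, $\rho=(h_0)_+$ is the round profile on the unit disc $\mathbb D$, and $\|w\|_\rho^2=\int\rho|w|^2$. We write $z=x_1+ix_2$ and $W=w_1+iw_2$. The anisotropic kinetic stress of a flow $w$, with the center-of-mass motion removed, is

$$S[w]=\int\rho W^2-\frac4\pi\Big(\int\rho W\Big)^2 .$$

A signed measure $\nu$ of total variation $|\nu|$ generates the flow $\bar W(z)=i\int d\nu(a)/(a-z)$. The next lemma bounds the stress that it can produce. We shall see that SSE forces its side condition.

**Lemma 3.** *If $\nu$ generates a bounded flow with $\int\rho zW=0$, then $|S[w]|\le\frac\pi2|\nu|^2$.*

*Proof.* For $|a|\le1$ define

$$g=\bar a\big(1-\tfrac12|a|^2\big),\qquad q=\bar a^2\big(1-\tfrac23|a|^2\big),\qquad \vartheta=\tfrac34-\tfrac12|a|^2 .$$

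For $|a|\ge1$ let $g=1/(2a)$, $q=1/(3a^2)$ and $\vartheta=1/4$. Averaging over circles gives

$$\int\frac{\rho}{a-z}=\frac\pi2\,g(a),\qquad \int\frac{\rho\,\bar z}{a-z}=\frac\pi4\,q(a).$$

If $\nu$ has a bounded density, partial fractions yield

$$\overline{S[w]}=\frac\pi2\iint k_0\,d\nu\,d\nu,\qquad k_0(a,b)=\frac{g(a)-g(b)}{a-b}+2g(a)g(b),\tag{8}$$

and $\overline{\int\rho zW}=\frac{i\pi}4\int q\,d\nu$. We claim that

$$k=k_0-q(a)\vartheta(b)-q(b)\vartheta(a)$$

satisfies $|k|\le1$. This gives $|S[w]|\le\frac\pi2|\nu|^2+C|\nu|\,|\int\rho zW|$, which extends to general $\nu$ by mollification.

First let $A=|a|^2\le1$ and $B=|b|^2\le1$. A rotation multiplies $k$ by a phase, so we may take $a=c+t$ and $b=c-t$ with $t>0$. Put

$$s=\tfrac12(A+B)=|c|^2+t^2,\qquad F=\tfrac12(3-2A-2B+AB)\ge0,\qquad F'=F+\tfrac16AB .$$

From $2ag(a)=1-(1-A)^2$ we obtain

$$k_0=\frac{\bar a\alpha_1-\bar b\alpha_2}{2t},\qquad \alpha_1=(1-\tfrac A2)(1-B)^2,\qquad \alpha_2=(1-\tfrac B2)(1-A)^2 .$$

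Expansion gives

$$\alpha_1-\alpha_2=(A-B)F=2t(c+\bar c)F,\qquad \alpha:=\tfrac12(\alpha_1+\alpha_2)=1-\tfrac52s+2s^2-\tfrac12sAB .$$

Hence $k_0=\alpha+F(|c|^2+\bar c^2)$. The subtracted terms sum to $F'(\bar c^2+t^2)$. Since $\alpha\ge0$,

$$|k|=\big|\alpha+F|c|^2-\tfrac16AB\,\bar c^2-F't^2\big|\le\alpha+F's=1-s+\tfrac16sAB\le1 .$$

If $|a|<1<|b|$, then $k$ is holomorphic in $b$ and bounded at infinity, so the maximum principle applies. If both points lie outside the disc, then $k_0=0$ and $|k|\le1/6$. ∎

Imprinting also launches sound, which makes the stress depend on time. The linearized motion is

$$\partial_\tau w=-\nabla\eta,\qquad \partial_\tau\eta=-\mathrm{div}(h_0w),\qquad \eta(0)=0.\tag{9}$$

As for Stringari's modes [15], polynomial data give polynomial solutions. These conserve $\|w\|_\rho^2+\int_{\mathbb D}\eta^2$. By density, this defines $w(\tau)$ whenever $\|w\|_\rho<\infty$, and $\|w(\tau)\|_\rho\le\|w\|_\rho$.

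The time derivative of a solution obeys the same conservation law. For smooth divergence-free data, polynomial approximation in $C^1$ therefore gives

$$\|w(\tau)-w\|_\rho\le\tau\|x\cdot w\|_{L^2(\mathbb D)},\qquad \|\mathrm{div}(\rho w(\tau))\|\le\|x\cdot w\|_{L^2(\mathbb D)}.\tag{10}$$

**Lemma 4.** *If $\nu$ generates a bounded flow $w$, then $|S[w(\tau)]-S[w]|\le C|\nu|^2\sqrt\tau$ for $\tau\le\pi/2$. The constant $C$ is absolute.*

*Proof.* Take $|\nu|=1$. Let $\Phi_0$ be $\ln|x|$ convolved with a radial mollifier supported in $|x|\le\frac12$. For $m\ge1$ let

$$\Phi_m(x)=\Phi_0(2^mx)-\Phi_0(2^{m-1}x)-\ln2 .$$

This function is supported in $|x|\le2^{-m}$, with $\|\nabla\Phi_m\|\le C$ and $\|\Phi_m\|\le C2^{-m}$. Then $w=\sum_{m\ge0}w^m$ in $L^2(\mathbb D)$, where $w^m=\nabla^\perp\Phi_m*\nu$ and $\|w^m\|_{L^2(\mathbb D)}\le C$.

Put $u^k=w^k(\tau)-w^k$. By (10), $\|u^k\|_\rho\le C\tau$ and $\|\mathrm{div}(\rho u^k)\|\le C$. By (9), $u^k$ is curl-free. So the divergence and curl of $\rho^2u^k$ are bounded in $L^2$, and $\|\nabla(\rho^2u^k)\|\le C$.

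Consider any component of $\int\rho\,u^k\otimes\nabla\Phi_m(\cdot-a)$ with $m\ge1$.

- If $\rho(a)\le2\cdot2^{-2m/3}$, then $\rho\le3\cdot2^{-2m/3}$ on the support. The Cauchy-Schwarz inequality gives the bound $C2^{-m/3}$.
- Otherwise $\rho\ge2^{-2m/3}$ on the support. Integrating by parts with $\nabla(\rho u^k)=\rho^{-1}[\nabla(\rho^2u^k)-\rho u^k\otimes\nabla\rho]$ gives the same bound.

Hence $|\int\rho\,u^k\otimes w^m|\le C2^{-m/3}$, which also holds for $m=0$. Since $\|w^k+u^k\|_\rho\le\|w^k\|_\rho$, we also have

$$\|u^k\|_\rho^2\le2\Big|\int\rho\,u^k\cdot w^k\Big|\le C2^{-k/3}.$$

It follows that $\sum_k\|u^k\|_\rho\le C\sqrt\tau$ and

$$\sum_{m,k}\Big|\int\rho\,u^k\otimes w^m\Big|\le C\sum_{m,k}\min\big(\tau,2^{-m/3},2^{-k/6}\big)\le C\sqrt\tau .$$

Together with $|\int\rho W|\le C$, these estimates bound every term of $S[w+\sum_ku^k]-S[w]$. ∎

*Proof of Theorem 3.* We let $\lambda\to1$ along a sequence. For each $\lambda$ we take $\varepsilon$ so small that $\varepsilon=o(\gamma^3)$ and the errors in (4) and Lemma 2 are $o(\gamma^2)$. By a diagonal argument, it suffices to treat all such sequences.

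*Step 1: the quadrupole moment.* The exact two-dimensional scaling transformation [16]

$$\psi(t,x)=\frac{e^{it|x|^2/[2\varepsilon(1+t^2)]}}{\sqrt{1+t^2}}\ \Psi\Big(\arctan t,\ \frac{x}{\sqrt{1+t^2}}\Big)$$

maps free expansion to (1) with $V=|x|^2/2$, on $0\le\tau<\pi/2$. It preserves the initial state and the distortion.

Let $Q=\int(z-z_c)^2|\Psi|^2$, where $z_c$ is the center of mass, and let $\Psi_i=(p_i-\bar p_i)\Psi$. Since $z^2$ is harmonic, the pressure terms in (2) drop out, leaving

$$\ddot Q+2Q=2\mathcal S,\qquad \mathcal S=\|\Psi_1\|^2-\|\Psi_2\|^2+2i\,\mathrm{Re}\langle\Psi_1,\Psi_2\rangle .$$

*Step 2: the limit equation.* Suppose that $\int n_0|v/\gamma-w|^2\to0$ for a bounded field $w$. Let $(w',\eta')$ be a polynomial solution of (9), and let $\chi$ be a cutoff equal to $1$ for $|x|\le2$. Apply Lemma 1 with $u=\gamma\chi w'$ and $h=h_0+\gamma\chi\eta'$.

The residuals are $O(\gamma^2)$ for $|x|\le2$. They are $O(\gamma)$ elsewhere, where $h_-\ge1$. Hence

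$$\dot H\le C(\gamma H+\gamma^2\sqrt H+\varepsilon^2).$$

The true Thomas-Fermi density differs from $\rho$ by $O(\gamma^2)$. Therefore, uniformly for $\tau\le\pi/2$,

$$2H(\tau)\le\gamma^2\big(\|w-w'(0)\|_\rho^2+o(1)\big).$$

In particular, $|\Psi|^2\to\rho$ together with its second moments. Letting $w'(0)$ approach $w$ shows that $\mathcal S/\gamma^2\to S[w(\tau)]$ uniformly.

Define $y=1+24Q/(\pi\gamma^2)$. Since $Q(0)=-\pi\gamma^2/24+o(\gamma^2)$,

$$\ddot y+2y=2\Big(1+\frac{24}\pi S[w(\tau)]\Big)+o(1),\qquad y(0)=o(1).\tag{11}$$

Moreover, $\max\sigma_e^2-\min\sigma_e^2$ is the modulus of

$$\mathrm{Var}\,x_1-\lambda^2\,\mathrm{Var}\,x_2+2i\lambda\,\mathrm{Cov}(x_1,x_2)=Q/\mathcal N+\gamma^2/6+o(\gamma^2).$$

Using $\sigma_e^2\to1/6$ and $1-\lambda\sim\gamma^2/2$, we obtain

$$D/(1-\lambda)=(1+o(1))|y|+o(1).\tag{12}$$

*Step 3: the lower bound.* Take $M$-admissible, $\delta$-self-similar configurations with $\varepsilon L/\gamma\to\ell$. We may assume $\ell\le1$. Along a subsequence, the measures $(\varepsilon/\gamma)\sum\pm\delta_{a_i}$ carried by the vortices converge vaguely to some $\nu$ with $|\nu|\le\ell$.

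The Biot-Savart kernel is locally integrable and decays at infinity. So $v/\gamma$ converges in $L^1_{\rm loc}$ to the flow $w$ of $\nu$. Since $\varepsilon/(\gamma r)\to0$ in measure, (5) gives $|w|\le M$ and

$$f\,|v/\gamma-w|\le\min(|v/\gamma-w|,2M)+Mf_*/\gamma .$$

Thus Step 2 applies.

By (12), $|y|\le\delta+o(1)$. By (11), $\ddot y$ is bounded, and hence so is $\dot y(0)$. But $\dot Q(0)=2\gamma\big(\int\rho zW+o(1)\big)$. This forces $\int\rho zW=0$.

For $T\le\pi/4$, the quotient $[y(2T)-2y(T)+y(0)]/T^2$ is a weighted mean of $\ddot y$ over $[0,2T]$. Equation (11) and Lemma 4 therefore give

$$\Big|1+\frac{24}\pi S[w]\Big|\le\frac{2\delta}{T^2}+\delta+C\sqrt T .$$

Take $T=\delta^{2/5}$ and apply Lemma 3. This yields $12\ell^2\ge1-C\delta^{1/5}$, and the lower bound follows.

*Step 4: the upper bound.* Rescale a fixed smooth nonnegative bump, even in both variables, to the rectangle $|a_1-1|\le\alpha^2$, $|a_2|\le\alpha$, and give it mass $\frac12$. Subtract its mirror image in the long axis, and call the result $\nu_1$. By symmetry,

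$$I=-\iint\frac{\bar a-\bar b}{a-b}\,d\nu_1\,d\nu_1$$

is real. As $\alpha\to0$, separations of like sign become vertical and those of opposite sign become horizontal. Hence $I\to1$.

Let $\nu$ be $(12I)^{-1/2}\nu_1$, contracted toward the origin by a factor $l$. As $l\to0$, $k_0(la,lb)$ tends boundedly to $(\bar a-\bar b)/(a-b)$. So (8) gives $S[w]\to-\pi/24$.

Because $\nu$ is neutral, $\|w\|$ is finite and independent of $l$, and $|w|^2$ concentrates at the origin. Thus $\|x\cdot w\|_{L^2(\mathbb D)}\to0$. By (10), $S[w(\tau)]\to-\pi/24$ uniformly in $\tau$. Fix $l$ so that $|1+24S[w(\tau)]/\pi|\le\delta/4$ on $[0,\pi/2]$.

Apply Lemma 2 to $u=\gamma w$. The configurations are $M$-admissible for a fixed large $M$, and $\limsup\varepsilon L\le\gamma/\sqrt{12I}$.

The field $w$ is even in $x$, so $\dot Q(0)\to0$ as $\varepsilon\to0$ at fixed $\lambda$. We may therefore also require $\dot y(0)=o(1)$. Solving (11) gives $|y|\le\delta/2+o(1)$ on $[0,\pi/2]$. By (12), the expansion is $\delta$-self-similar. Letting $I\to1$ completes the proof. ∎

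For each $\delta$, Theorem 3 gives $\ell_+\le\gamma$ when $M$ is large and $\lambda$ is near $1$. Theorem 2 covers the remaining $\lambda$. In two dimensions, for fixed $\delta$ and large fixed $M$, both $\ell_-$ and $\ell_+$ are therefore of order $\gamma/\lambda$ on the whole range $0<\lambda<1$.

We finally compare with the earlier work. The comparison is only indicative, because the theorems are asymptotic. For $\lambda=0.87$ and $R/\xi\approx20$, the leading-order formula $L\simeq\gamma/(\sqrt{12}\,\varepsilon)$ gives about three vortices. The simulation of Ref. [5] used two.

For a long cigar, a line length of order $R_\parallel^2/\xi$ spread over the cloud corresponds to a vortex spacing of order $(\lambda R\xi)^{1/2}$. This reaches the core size when $\lambda\sim\xi/R$. The experiment of Ref. [2] has $\lambda\approx0.11$ and $\xi/R\approx0.06$ [3], so it lies near this limit.

## 4 Conclusion

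We have determined how many imprinted vortices a Thomas-Fermi condensate needs in order to keep its shape throughout free expansion. A cigar-shaped cloud needs a line length of order $R_\parallel^2/\xi$, and axial lines combined with coaxial rings achieve it. This answers the question of Ref. [5] in order of magnitude. A planar cloud needs of order $R_\parallel(R_\parallel^2-R^2)^{1/2}/(R\xi)$ vortices. For weak anisotropy and small tolerance the least number is

$$L_{\min}\simeq\frac{\sqrt{R_\parallel^2-R^2}}{\sqrt{12}\,\xi}.$$

It is approached by two short rows of opposite sign, parallel to the long axis and close to the center.

These results concern the states (3) under the speed condition (5), with the Thomas-Fermi limit taken first. Independently excited sound and thermal atoms are not included, and we do not claim that a random tangle takes the forms constructed here. The sharp constants for elongated clouds, and the optimal order for a nearly spherical three-dimensional cloud, remain open.
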